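\documentclass[11pt]{article}
\usepackage[margin=0.9in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[numbers]{natbib}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcounter{algorithm}
\newenvironment{algorithm}[1]{\par\addvspace{\medskipamount}\noindent
 \begin{minipage}{\linewidth}\refstepcounter{algorithm}%
 \textbf{Algorithm \thealgorithm. #1}\par\smallskip}
 {\end{minipage}\par\addvspace{\medskipamount}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Id}{I_d}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\Wk}{\mathcal{W}}
\newcommand{\eps}{\varepsilon}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}

\title{A Short Route to Exact Simulation of\\ Multivariate Diffusions and Bridges}
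\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Blanchet, Jin and Liu showed that uniformly elliptic multivariate diffusions
and their bridges can be sampled exactly from point evaluations of the
coefficients, at an expected cost that is minimax optimal in the number of
observations and, for the unconditioned process, in the horizon. We give a
short, self-contained proof of these results. A single recursion produces a
coin for the transition density under an envelope that is nearly sharp.
Ensemble rejection sampling, localized to spatial cells, turns this coin into
a bridge sampler. The argument needs no Bernoulli factory subroutine, H\"older
estimate, concentration inequality or change of measure. It also lowers the
exponent of the horizon in the bridge cost from $16+20d$ to $15+7d$.
\end{abstract}

\medskip
\noindent\textbf{MSC2020 subject classifications.}
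Primary 65C05; secondary 60J60, 65C30, 68Q25.

\section{Introduction}

An exact sampler for a diffusion returns the states at finitely many given
times with their true joint law. The rejection method of Beskos and
Roberts~\citep{BR05} and its extensions~\citep{BPR06,CH13} achieve this for
equations that can be transformed to have constant volatility and gradient
drift. In more than one dimension such equations are exceptional. Blanchet
and Zhang~\citep{BZ20} removed both requirements, at the price of an infinite
mean running time.

Blanchet, Jin and Liu~\citep{BJL} recently obtained finite mean running time
for all uniformly elliptic equations with $C_b^1$ coefficients. Their sampler
produces $m$ observations on $[0,T]$ with expected work $O(T+m)$, which they
show to be optimal. They also sample bridges, with expected work linear in $m$
and polynomial in $T$.

Their proof has many parts. It builds two density coins from randomized
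parametrix series and extends the first to distant endpoints by a recursion.
For bridges it adds a relative H\"older estimate from parabolic regularity
theory, a sampler for graph paths with unknown weights, Bernoulli factories
inside spatial cells, a Girsanov proposal for paths that leave a box, and an
affine change of variables. This raises the question: \emph{how much of this
machinery do the theorems require?}

We prove the three theorems of~\citep{BJL}, under the same hypotheses and in
the same cost model, from two constructions. No result of that paper is used.

The first construction is a coin for the transition density $p$. Its envelope
is the Gaussian kernel with frozen covariance plus a very small multiple of a
wider Gaussian. One pointwise inequality, \eqref{eq:split} below, says that
this envelope is stable when a transition is split in two. That inequality
bounds $p$ from both sides, makes a four-step recursion for the coin
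subcritical, and later inserts the requested observations into a bridge.

The second construction samples a bridge on an auxiliary grid. We scatter
particles in small cells, toss coins once to weight the transitions between
them, and draw a path according to these noisy weights. One more comparison
removes the bias exactly. For this the envelope has to be accurate only up to
a constant factor per step, whereas the cell envelopes of~\citep{BJL} have
relative error $O(1/N)$ on a grid of $N$ steps. This weaker requirement is why
regularity theory and Bernoulli factories disappear.

The second construction adapts the ensemble rejection sampler of
Deligiannidis, Doucet and Rubenthaler~\citep{DDR20}, which builds on the
embedded hidden Markov models of Neal, Beal and Roweis~\citep{NBR04}. The
acceptance ratio, its first-moment analysis and the observation that bounded
unbiased weights suffice are all in~\citep{DDR20}. The cost bound there assumes
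weights bounded above and below on the whole state space, which fails here.
Our modification is to stratify by cells and to replace one particle in
\emph{every} cell by a local upper bound.

Several ideas come from~\citep{BJL}: the subcritical midpoint recursion, the
comparison of $p$ with the frozen kernel on a graph of cells, the separate
proposal for the first long increment, and the averaging of insertion costs
under the bridge law. The lower bound is theirs, in condensed form. Its
orthogonality step parallels an inequality of O'Donnell and
Servedio~\citep{OS07} for decision trees. Randomizing the Duhamel formula is
standard in unbiased estimation~\citep{BKH15}, and our splitting proposal is a
defensive mixture in the sense of Hesterberg~\citep{Hes95}. Drawing the uniform
variable before deciding what else to compute is the retrospective device
of~\citep{BPR06}. Huber~\citep{Hub19} discusses correctness proofs for
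recursive samplers in general.

Section~\ref{sec:setup} fixes the setting. Sections~\ref{sec:forward}
and~\ref{sec:bridge} describe the two samplers, Section~\ref{sec:minimax}
states their optimality, and Section~\ref{sec:discussion} concludes. The
appendices contain all proofs.

\section{Sampling problems and cost model}\label{sec:setup}

The setting is that of~\citep{BJL}.

\subsection{The coefficient class}

Consider $\dd X_t=b(t,X_t)\dd t+\sigma(t,X_t)\dd W_t$ in $\R^d$, with $X_0=x$
and $W$ a $d$-dimensional Brownian motion. Put $a=\sigma\sigma^\top$.

\begin{assumption}\label{ass}
For known $d,k\ge1$, $\Gamma>0$ and $0<\lambda\le\Lambda$, the entries of $b$
and $\sigma$ are $C^k$ on $[0,T]\times\R^d$. They and their derivatives up to
order $k$ are bounded by $\Gamma$ in absolute value, and
$\lambda\Id\preceq a\preceq\Lambda\Id$.
\end{assumption}

We write $\mathcal F_T$ for this class and suppose that it is not empty.
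Classical theory provides a transition density $p(s,u;t,v)$ that is positive
and jointly continuous for $s<t$ and satisfies the Chapman--Kolmogorov
identity at every point~\citep{Fri75,MPZ21}. The bridge is defined through
this version. We take no other property of $p$ from the literature.

\subsection{The two targets}

Given $0=t_0<t_1<\dots<t_m\le T$ and $z_0=x$, the \emph{unconditional target}
has density $\prod_{i=1}^mp(t_{i-1},z_{i-1};t_i,z_i)$. Given also
$t_m<t_{m+1}=T$ and $z_{m+1}=y$, the \emph{bridge target} has density
\[
 Z^{-1}\prod_{i=1}^{m+1}p(t_{i-1},z_{i-1};t_i,z_i),\qquad Z=p(0,x;T,y).
\]
An \emph{edge} is a quadruple $e=(s,u;t,v)$ with $0\le s<t\le T$. A
\emph{coin} is a random variable with values in $\{0,1\}$. A randomized trial
has \emph{accepted density} $f$ if, for each Borel set $A$, it succeeds with an
output in $A$ with probability $\int_Af$.

\subsection{Queries and work}

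A \emph{query-only} algorithm knows the constants of Assumption~\ref{ass} and
learns about $b$ and $\sigma$ only by evaluating their entries at points. Each
of the following has a fixed positive cost: a query, an exact arithmetic
operation or comparison, a square root, exponential or logarithm, a uniform or
Gaussian draw, a memory operation, and the writing of an output. The
\emph{work} $\Wk$ is the total cost of a run. A \emph{class constant} depends
only on $d,k,\Gamma,\lambda,\Lambda$ and these costs. The letters $c,C$ and the
symbol $O(\cdot)$ refer to positive class constants that may change between
occurrences.

\section{Exact diffusion sampling}\label{sec:forward}

It suffices to sample one transition of small duration. We do so by rejection,
using a coin in place of the unknown value of $p$. The proofs for this section
are in Appendix~\ref{app:forward}.

\subsection{A nearly sharp envelope}

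Let $G_{A,h}$ be the centered Gaussian density with covariance $hA$, and put
$\kappa=2\Lambda$. For an edge $e=(s,u;t,v)$ write $h=t-s$, $w=v-u$,
$\zeta=|w|/\sqrt h$ and $A=a(t,v)$. Define
\[
 g(e)=G_{A,h}(w),\qquad \Phi(e)=G_{\kappa\Id,h}(w),\qquad
 \Psi(e)=g(e)+\eps(h)\Phi(e),\qquad \eps(h)=\exp(-h^{-1/4}).
\]
The function $\Psi$ is our envelope. Applying
$\partial_s+b(s,u)\cdot\nabla_u+\frac12\operatorname{tr}\{a(s,u)\nabla_u^2\}$
to $g$ gives
\begin{equation}\label{eq:defect}
 D(e)=g(e)\Big[b(s,u)\cdot\ell+\tfrac12\operatorname{tr}
 \big\{(a(s,u)-A)(\ell\ell^\top-A^{-1}/h)\big\}\Big],\qquad \ell=A^{-1}w/h.
\end{equation}
Each of these kernels can be evaluated with $O(1)$ work.

A point $(r,z)$ with $s<r<t$ \emph{splits} $e$ into $e'=(s,u;r,z)$ and
$e''=(r,z;t,v)$, of durations $h'$ and $h''$. For a positive definite matrix
$M$, the Brownian bridge density
\[
 q_M(z)=G_{M,h'}(z-u)\,G_{M,h''}(v-z)/G_{M,h}(w)
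\]
is Gaussian with mean $(h''u+h'v)/h$ and covariance $h'h''M/h$. We always draw
$z$ from the mixture $q=\frac12(q_A+q_{\kappa\Id})$.

\begin{lemma}[Envelope]\label{lem:envelope}
There is a class constant $K\ge1$ such that, for every edge with $h\le1$ and
every split,
\begin{gather}
 g(e)\ge e^{-\zeta^2/(2\lambda)}\Phi(e),\qquad
 2\Psi(e)\le K\max\{e^{-\zeta^2/(4\Lambda)},\eps(h)\}\Phi(e)\le K\Phi(e),
 \label{eq:crude}\\
 |D(e)|\le Kh^{-13/14}\Psi(e),\label{eq:Dbound}\\
 \Psi(e')\Psi(e'')\le K\{g(e)+\eps(h'\vee h'')\Phi(e)\}\,q(z)
 \le K\Psi(e)\,q(z).\label{eq:split}
\end{gather}
\end{lemma}

Put $\theta=1/(16K)$ and $h_0=(10K)^{-42}$. These values ensure that
\begin{equation}\label{eq:small}
 28K^2h^{1/14}\le\theta/2,\qquad \eps(h/2)\le\theta\eps(h)
 \qquad(0<h\le h_0).
\end{equation}

\begin{lemma}[Duhamel formula]\label{lem:duhamel}
For every edge with $h\le h_0$,
\begin{equation}\label{eq:duhamel}
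 p(e)=g(e)+\int_s^t\!\int p(e')D(e'')\dd z\dd r,\qquad
 |p(e)-g(e)|\le\tfrac12\Psi(e).
\end{equation}
In particular $p\le2\Psi$ and $\Psi\le2p+2\eps(h)\Phi$.
\end{lemma}

\subsection{A coin for the transition density}

When $g$ is a sizeable part of $\Psi$, it dominates the signed correction in
\eqref{eq:duhamel}. When it is not, the Chapman--Kolmogorov integral at the
midpoint is small compared with $\Psi$, because $\eps(h/2)\ll\eps(h)$. In both
cases further coins are rarely needed.

\begin{algorithm}{Density coin}\label{alg:coin}
\textit{Input:} an edge $e$ with $h\le h_0$.\quad
\textit{Output:} a coin of mean $p(e)/(2\Psi(e))$.
\begin{enumerate}
\item If $g(e)\ge\theta\Psi(e)$, draw $V$ uniformly from $(0,1)$, put
$r=t-hV^{14}$ and draw $z\sim q$. The only child of $e$ is $e'$. Set
\[
 \xi_0=g(e),\qquad \xi_1=28h^{1/14}(h'')^{13/14}\,\Psi(e')D(e'')/q(z).
\]
\item If $g(e)<\theta\Psi(e)$, put $r=(s+t)/2$ and draw $z\sim q$. The children
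are $e'$ and $e''$. Set
\[
 \xi_0=0,\qquad \xi_1=4\Psi(e')\Psi(e'')/q(z).
\]
\item Draw $U$ uniformly from $(0,2\Psi(e))$. Unless $U$ lies between $\xi_0$
and $\xi_0+\xi_1$, return $\ind\{U\le\xi_0\}$.
\item Otherwise run the algorithm independently on each child, let $B$ be the
product of the results, and return $\ind\{U\le\xi_0+\xi_1B\}$.
\end{enumerate}
\end{algorithm}

\begin{lemma}[Density coin]\label{lem:coin}
Algorithm~\ref{alg:coin} has expected work $O(1)$, and its output has mean
$p(e)/(2\Psi(e))$.
\end{lemma}

From now on $\widehat p(e)$ denotes $2\Psi(e)$ times a fresh output of
Algorithm~\ref{alg:coin}. Thus
\[
 0\le\widehat p(e)\le2\Psi(e),\qquad \E\widehat p(e)=p(e).
\]

\subsection{The requested skeleton}

To move from $(s,u)$ to a time $t\le s+h_0$, propose $v$ with density
$\Phi(s,u;t,\cdot)$, accept it with probability $\widehat p(e)/(K\Phi(e))$, and
repeat until acceptance. We call this an \emph{exact step}. The algorithm
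$A_F$ cuts each $[t_{i-1},t_i]$ into $\lceil(t_i-t_{i-1})/h_0\rceil$ equal
pieces and crosses them by exact steps.

\begin{theorem}[Unconditional sampling]\label{thm:forward}
The query-only algorithm $A_F$ stops almost surely, and its output has the
unconditional target law. For all $T$, $x$, $m$, requested times and
$(b,\sigma)\in\mathcal F_T$, its expected work is at most $C(t_m+m)$.
\end{theorem}

\section{Exact bridge sampling}\label{sec:bridge}

We sample the bridge on a regular grid and then add the requested times. The
proofs for this section are in Appendix~\ref{app:bridge}.

\subsection{The auxiliary grid}

Put $H=1+T+|y-x|^2/T$ and $h_*=\min\{h_0,(1+9/(2\lambda))^{-4}\}$.

\begin{lemma}[Density bounds]\label{lem:density}
If $n\ge1$, $h\le h_*n^{-4}$ and $\zeta\le3\sqrt n$, then
\begin{equation}\label{eq:sharp}
 g(e)/4\le p(e)\le2\Psi(e)\le3g(e).
\end{equation}
Moreover, $Z\ge T^{-d/2}e^{-C_*H}$ for a class constant $C_*>0$.
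\end{lemma}

For the rest of the section fix
\[
 n=\big\lceil H\max\{1/h_*,8\Lambda C_*\}\big\rceil,\qquad N=n^5,\qquad h=T/N.
\]
Then $N\ge2$ and $h\le h_*n^{-4}$. A \emph{skeleton} $(z_1,\dots,z_{N-1})$,
with $z_0=x$ and $z_N=y$, has edges $e_i=((i-1)h,z_{i-1};ih,z_i)$. Its bridge
density is $F/Z$, where $F=\prod_{i=1}^Np(e_i)$. Call a grid edge \emph{long}
if $\zeta>\sqrt n$, and let $E_0$ be the set of skeletons with no long edge.

\subsection{Skeletons with a long edge}

Define
\[
 \delta=Ke^{-n/(4\Lambda)},\qquad \bar p=K(2\pi\kappa h)^{-d/2},\qquad
 \beta=N\delta\bar p.
\]
Since $\eps(h)\le e^{-9n/(2\lambda)}\le e^{-n/(4\Lambda)}$, the bounds
\eqref{eq:crude} give
\begin{equation}\label{eq:long}
 2\Psi\le K\Phi\le\bar p\ \text{ on all grid edges},\qquad
 2\Psi\le\delta\Phi\ \text{ on long ones}.
\end{equation}
The \emph{long-edge trial} chooses $i$ uniformly from $\{1,\dots,N\}$ and
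generates $z_1,\dots,z_{N-1}$ in order by exact steps, except that if $i<N$ it
draws $z_i$ from the Gaussian density $\Phi(e_i)$. It fails unless $e_i$ is the
first long edge. In that case it accepts with probability
\[
 \frac{\widehat p(e_i)}{\delta\Phi(e_i)}\cdot\frac{\widehat p(e_N)}{\bar p}
 \quad\text{if }i<N,\qquad\qquad
 \frac{\widehat p(e_N)}{\delta\bar p}\quad\text{if }i=N.
\]

\begin{lemma}[Long edges]\label{lem:long}
This trial has expected work $O(N)$ and accepted density
$F\ind_{E_0^c}/\beta$. Furthermore $\beta\le CZ$.
\end{lemma}

\subsection{A graph of particles}

Tile $\R^d$ by cubes of diameter $\sqrt{h/n}$, and let $\nu$ be their volume.
Keep a box of $O((Nn)^d)$ cubes that covers the ball of radius $N\sqrt{nh}$
about $x$, and hence every state of every skeleton in $E_0$. A \emph{cell} is a
kept cube together with an internal grid time. Place $N$ independent uniform
\emph{particles} in every cell, labelled $1,\dots,N$. The vertices of the graph
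are the particles and the two endpoints. Each endpoint counts as a one-point
cell and is not a particle.

Join two vertices at consecutive times when the centers of their cells are
within distance $2\sqrt{nh}$. The labelled graph is deterministic; only the
positions of its vertices are random. Two vertices that form a grid edge with
$\zeta\le\sqrt n$ are always joined, and every graph edge has
$\zeta\le3\sqrt n$. For a graph edge $e$, let $e^\circ$ be the edge between the
two cell centers.

\begin{lemma}[Cell envelopes]\label{lem:cell}
There is a class constant $L\ge1$ such that $\bar g(e)=3Lg(e^\circ)$ satisfies
$2\Psi(e)\le\bar g(e)\le12L^2p(e)$ on every graph edge, wherever its ends lie
in their cells.
\end{lemma}

Give weight zero to long graph edges and an independent weight $\widehat p(e)$
to each of the others. For a path $\gamma$ from $x$ to $y$, let
$\omega(\gamma)$ be $(\nu/N)^{N-1}$ times the product of its edge weights, and
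put $S=\sum_\gamma\omega(\gamma)$. We add a symbol $*$, which stands for the
long-edge trial, visits no cell and has weight $\omega(*)=\beta$.

Given $\gamma$, \emph{mark} one particle in every cell: the particle used by
$\gamma$ if $\gamma$ visits the cell, and particle number one otherwise. Let
$\overline S_\gamma$ be the value of $S$ after the weight of every edge with a
marked end has been replaced by $\bar g(e)$. Then $\overline S_\gamma\ge S$.
The purpose of marking is that $\overline S_\gamma$ does not depend on the
positions or weights along $\gamma$, and its law does not depend on $\gamma$.

\begin{algorithm}{Ensemble trial}\label{alg:trial}
\textit{Input:} $T,x,y$.\quad\textit{Output:} a skeleton, or failure.
\begin{enumerate}
\item Generate the particles and edge weights, and compute $S$.
\item Choose $\gamma$ among the paths and $*$ with probability
$\omega(\gamma)/(S+\beta)$.
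\item Compute $\overline S_\gamma$. Continue with probability
$(S+\beta)/(\overline S_\gamma+\beta)$, and otherwise fail.
\item If $\gamma$ is a path, return the positions of its particles. If
$\gamma=*$, run one long-edge trial.
\end{enumerate}
\end{algorithm}

\begin{lemma}[Ensemble trial]\label{lem:trial}
The accepted density of Algorithm~\ref{alg:trial} is a constant multiple of
$F$. The trial succeeds with probability at least $c$ and has expected work
$O(n^{15+7d})$.
\end{lemma}

\subsection{The bridge sampler and its work}

The algorithm $A_B$ repeats Algorithm~\ref{alg:trial} until it succeeds. It
then treats, from left to right, the requested times that are not on the grid.
For such a time $r$, let $e=(s,u;t,v)$ join the nearest generated states on
either side. The algorithm proposes $z\sim q$ and accepts it as the state at
time $r$ with probability
\begin{equation}\label{eq:insert}
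 \frac{\widehat p(e')\,\widehat p(e'')}{4K\Psi(e)\,q(z)},
\end{equation}
repeating the proposal until one is accepted. By \eqref{eq:split} this ratio
is at most one. Finally $A_B$ outputs the states at $t_1,\dots,t_m$.

\begin{theorem}[Bridge sampling]\label{thm:bridge}
The query-only algorithm $A_B$ stops almost surely, and its output has the
bridge target law. For all $T$, $x$, $y$, $m$, requested times and
$(b,\sigma)\in\mathcal F_T$,
\[
 \E\Wk_{A_B}\le C\big(H^{15+7d}+m\big),\qquad H=1+T+|y-x|^2/T.
\]
\end{theorem}

The bound in \citep[Theorem~4.1]{BJL} is $C\{H^Q\log(2+H)+m\}$ with
$Q=16+d(4+8/\alpha)$. Here $\alpha\in(0,1]$ is a H\"older exponent, which their
proof takes to be $1/2$. Theorem~\ref{thm:bridge} implies that bound for every
such $\alpha$.

\section{Minimax optimality}\label{sec:minimax}

Call an algorithm \emph{admissible} for one of the two targets if it is
query-only and, for all coefficients in $\mathcal F_T$ and all inputs, stops
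almost surely with an exact sample. Its expected work need not be finite. For
given $T$, $m$ and endpoints, let $\mathcal C(A)$ be the supremum of $\E\Wk_A$
over $\mathcal F_T$ and over all choices of $m$ requested times. Let
$\mathfrak R_F^x(T,m)$ and $\mathfrak R_B^{x,y}(T,m)$ be the infima of
$\mathcal C(A)$ over admissible unconditional and bridge algorithms. We recover
the main result of~\citep{BJL}, their Theorem~5.2.

\begin{theorem}[Minimax guarantees]\label{thm:minimax}
The algorithms $A_F$ and $A_B$ are admissible. For all $T>0$, $m\ge1$ and
$x,y\in\R^d$,
\begin{align*}
 \text{\rm(i)}&\qquad c(T+m)\le\mathfrak R_F^x(T,m)\le\mathcal C(A_F)\le C(T+m),\\
 \text{\rm(ii)}&\qquad cm\le\mathfrak R_B^{x,y}(T,m)\le\mathcal C(A_B)
 \le C\big(1+T+|y-x|^2/T\big)^{15+7d}\,m.
\end{align*}
Hence $A_F$ is optimal in $T$ and $m$ together, and $A_B$ is optimal in $m$
when $T,x,y$ are fixed.
\end{theorem}

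\section{Conclusions and discussion}\label{sec:discussion}

The upper bounds use the coefficients only through ellipticity, a bound on $b$
and a Lipschitz bound on $a$. Their analytic core is the splitting inequality
\eqref{eq:split}. Our constants are very large, and the samplers are not meant
for practical use in this form. We have not tried to optimize the exponent
$15+7d$. The true order of the bridge cost in $T$, left open in~\citep{BJL},
remains open.

\appendix

\section{Work accounting}\label{app:work}

Suppose that independent copies of a trial are run until the first success,
and that one trial has mean work $\mu$ and accepted density $f$, with
$\int f>0$. The output then has density $f/\int f$. The total mean work is
$\mu/\int f$, because whether the $j$th trial is run depends only on the
earlier ones. We use this fact without further comment.

Real powers are computed from exponentials and logarithms, and ceilings by
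counting. Matrix operations cost $O(1)$ because $d$ is fixed. The proofs below
give elementary upper bounds for $K$, $C_*$ and $L$ in terms of
$d,\Gamma,\lambda,\Lambda$, so these constants are available after $O(1)$ work.

\section{Proofs for diffusion sampling}\label{app:forward}

\begin{proof}[Proof of Theorem~\ref{thm:forward}]
The acceptance probability in an exact step is at most one by
\eqref{eq:crude}. By Lemma~\ref{lem:coin}, one proposal has expected work
$O(1)$ and accepted density $p/K$. An exact step therefore has the correct law
and expected work $O(1)$, whatever its starting point. There are at most
$m+t_m/h_0$ steps, and the Markov property gives the joint law.
\end{proof}

\subsection{The envelope}

Assumption~\ref{ass} gives $|b|\le C$ and
$\|a(s,u)-a(t,v)\|\le C(|t-s|+|v-u|)$. The maps $M\mapsto\log\det M$ and
$M\mapsto M^{-1}$ are Lipschitz on $\{\lambda\Id\preceq M\preceq\Lambda\Id\}$.
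For $M_1,M_2$ in this set, $\rho\ge1$ and $|w_1|,|w_2|\le\rho\sqrt h$, the
Gaussian formula therefore yields
\begin{equation}\label{eq:compare}
 \left|\log\frac{G_{M_1,h}(w_1)}{G_{M_2,h}(w_2)}\right|
 \le C\Big(\rho^2\|M_1-M_2\|+\rho\,\frac{|w_1-w_2|}{\sqrt h}\Big).
\end{equation}

\begin{proof}[Proof of Lemma~\ref{lem:envelope}]
Ellipticity gives
\[
 e^{-\zeta^2/(2\lambda)}\le g/\Phi\le(2\Lambda/\lambda)^{d/2}e^{-\zeta^2/(4\Lambda)},
\]
which proves \eqref{eq:crude}. Put $R=h^{-1/7}\ge1$. Since $2/7>1/4$, every
edge of any duration with $\zeta>R$ satisfies
\begin{equation}\label{eq:tail}
 (1+\zeta)^3g\le Ce^{-R^2/(8\Lambda)}\Phi\le C\eps(h/2)\Phi.
\end{equation}

In \eqref{eq:defect} we have $|\ell|\le\zeta/(\lambda\sqrt h)$ and
$\|a(s,u)-A\|\le C\sqrt h\,(1+\zeta)$, so $|D|\le Ch^{-1/2}(1+\zeta)^3g$. If
$\zeta\le R$, this is at most $Ch^{-1/2-3/7}g$. If $\zeta>R$, it is at most
$Ch^{-1/2}\eps(h)\Phi$ by \eqref{eq:tail}. This proves \eqref{eq:Dbound}.

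For \eqref{eq:split}, put $\eps'=\eps(h'\vee h'')$, so that
$\eps(h/2)\le\eps'\le\eps(h)$. Expand $\Psi(e')\Psi(e'')$ into four terms.
Because $g\le C\Phi$, the three that contain a factor $\eps$ sum to at most
\[
 C\eps'\Phi(e')\Phi(e'')=C\eps'\Phi(e)q_{\kappa\Id}(z).
\]
By \eqref{eq:tail}, the remaining term $g(e')g(e'')$ obeys the same bound if
$\zeta(e')>R$ or $\zeta(e'')>R$. Otherwise $\|a(r,z)-A\|\le CR\sqrt h$. As
$R^3\sqrt h\le1$, \eqref{eq:compare} with $\rho=R$ gives
$g(e')\le CG_{A,h'}(z-u)$, and hence $g(e')g(e'')\le Cg(e)q_A(z)$. Both $q_A$
and $q_{\kappa\Id}$ are at most $2q$.
\end{proof}

\subsection{The Duhamel formula}

\begin{proof}[Proof of Lemma~\ref{lem:duhamel}]
Fix $(s,u)$, consider only $t\le s+h_0$, and write
$\mathcal Tf(e)=\int_s^t\int f(e')D(e'')\dd z\dd r$. By \eqref{eq:crude} and
\eqref{eq:Dbound},
\begin{equation}\label{eq:L1}
 \int|D(r,z;t,v)|\dd v\le K^2(t-r)^{-13/14}.
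\end{equation}
For $\varphi\in C_c(\R^d)$ let $\psi(r,z)=\int g(r,z;t,v)\varphi(v)\dd v$. This
function is bounded, and it is smooth with bounded derivatives when $r$ stays
away from $t$. The substitution $v=z+\sqrt{t-r}\,v'$ and dominated convergence
show that $\psi(r,z)\to\varphi(z_*)$ as $(r,z)\to(t,z_*)$. Apply It\^o's
formula to $\psi(r,X_r)$ with $X_s=u$, and let $r\uparrow t$ using
\eqref{eq:L1}. The result is
\[
 \E\varphi(X_t)=\psi(s,u)+\int_s^t\E\int D(r,X_r;t,v)\varphi(v)\dd v\dd r.
\]
Thus $p=g+\mathcal Tp$ for each $t$ and almost every $v$.

By \eqref{eq:L1} and \eqref{eq:small}, $\mathcal T$ has norm at most $1/2$ for
$\|f\|=\sup_t\int|f|\dd v$. Since $\|p\|=1$, iteration gives
$p=\sum_{j\ge0}\mathcal T^jg$ for almost every $v$. By \eqref{eq:Dbound} and
\eqref{eq:split},
\begin{equation}\label{eq:inner}
 \int\Psi(e')|D(e'')|\dd z\le K^2(t-r)^{-13/14}\Psi(e).
\end{equation}
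Hence $|f|\le\Psi$ implies $|\mathcal Tf|\le14K^2h^{1/14}\Psi\le\Psi/4$.
Summing the series gives $|p-g|\le\Psi/2$ almost everywhere, and everywhere by
continuity. The last two claims of the lemma follow because $\Psi=g+\eps\Phi$.

Finally, for each $r<t$ the integral $\int p(e')D(e'')\dd z$ is continuous in
$v$. By $p\le2\Psi$ and \eqref{eq:inner} it is bounded by
$Ch^{-d/2}(t-r)^{-13/14}$. So $\mathcal Tp$ is continuous in $v$, and
$p=g+\mathcal Tp$ holds at every point.
\end{proof}

\subsection{The coin}

\begin{proof}[Proof of Lemma~\ref{lem:coin}]
In step~1, the bounds \eqref{eq:Dbound}, \eqref{eq:split} and \eqref{eq:small}
give
\[
 |\xi_1|\le28K^2h^{1/14}\Psi(e)\le\theta\Psi(e)/2\le g(e)/2.
\]
In step~2, they give
\[
 0\le\xi_1\le4K\{g(e)+\eps(h/2)\Phi(e)\}\le8K\theta\Psi(e)=\Psi(e)/2.
\]
In both cases $\xi_0$ and $\xi_0+\xi_1$ lie in $[0,2\Psi(e)]$, and
$|\xi_1|\le\Psi(e)/2$. Step~4 is therefore reached with probability at most
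$1/4$, and it makes at most two calls. The mean number of calls at depth $j$ is
at most $2^{-j}$, so the expected work is $O(1)$.

Let $f(e)$ be the mean output. When the algorithm stops in step~3, its answer
equals $\ind\{U\le\xi_0+\xi_1B\}$ for both values of $B$. Consequently
\begin{equation}\label{eq:fixed}
 2\Psi(e)f(e)=\xi_0+\E\Big[\xi_1\prod_{\text{children }\tilde e}f(\tilde e)\Big].
\end{equation}
The function $f_*=p/(2\Psi)$ also takes values in $[0,1]$ and satisfies
\eqref{eq:fixed}. In the case of step~1 this is \eqref{eq:duhamel}, since $h''$
has density $\frac1{14}h^{-1/14}(h'')^{-13/14}$ on $(0,h)$. In the case of
step~2 it is the Chapman--Kolmogorov identity. Subtracting the two equations
gives $\sup|f-f_*|\le\frac14\cdot2\sup|f-f_*|$, so $f=f_*$.
\end{proof}

\section{Proofs for bridge sampling}\label{app:bridge}

\begin{proof}[Proof of Theorem~\ref{thm:bridge}]
By Lemma~\ref{lem:trial}, the grid skeleton has density $F/Z$ and costs
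$O(H^{15+7d})$ in expectation. One proposal in \eqref{eq:insert} has expected
work $O(1)$ and accepted density $p(e')p(e'')/(4K\Psi(e))$. Each insertion thus
draws from the correct conditional law, and the joint law remains that of the
bridge. Given $e$, Lemma~\ref{lem:duhamel} and $t-s\le h$ bound the expected
work of the insertion by
\[
 C\,\Psi(e)/p(e)\le C+C\eps(h)\,\Phi(e)/p(e).
\]
The times $s$ and $t$ are deterministic, and $t$ is a grid time. Under the
bridge law,
\[
 \E\frac{\Phi(e)}{p(e)}=\frac1Z\iint p(0,x;s,u)\,\Phi(e)\,p(t,v;T,y)\dd u\dd v,
\]
where an outer factor is a point mass if $s=0$ or $t=T$. By \eqref{eq:long} and
the Chapman--Kolmogorov identity, $p\le\bar p$ on every edge of duration at
least $h$. Either $T-t\ge h$, or else $t=T$ and $s\ge T-h\ge h$. So one outer
factor is at most $\bar p$, and the other two factors integrate to one. Since
$\eps(h)\bar p\le\beta\le CZ$ by Lemma~\ref{lem:long}, each insertion has
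expected work $O(1)$. Merging the two lists of times costs $O(N+m)$.
\end{proof}

\subsection{Density bounds and long edges}

\begin{proof}[Proof of Lemma~\ref{lem:density}]
The hypotheses give $\eps(h)\le e^{-n-9n/(2\lambda)}\le\frac12e^{-\zeta^2/(2\lambda)}$.
Hence $\eps(h)\Phi\le g/2$ by \eqref{eq:crude}, that is, $\Psi\le3g/2$. Now
\eqref{eq:sharp} follows from Lemma~\ref{lem:duhamel}.

The bound on $Z$ is the usual chaining argument. Let $j=\lceil H/h_*\rceil$ and
$\tau=T/j\le h_*$. Since $|y-x|^2\le HT\le j^2\tau$, the points $x+i(y-x)/j$
are at most $\sqrt\tau$ apart. Restrict the state at each time $i\tau$,
$0<i<j$, to the ball of radius $\sqrt\tau$ about the $i$th point. All $j$ edges
then have $\zeta\le3$, so $p\ge c\tau^{-d/2}$ on each of them by
\eqref{eq:sharp} with $n=1$. Therefore
\[
 Z\ge(c\tau^{-d/2})^j(c\tau^{d/2})^{j-1}\ge T^{-d/2}e^{-C_*H}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:long}]
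The acceptance probabilities are at most one by \eqref{eq:long}. Given $i$, the
proposal density is $\prod_{j<N}p(e_j)$, with $p(e_i)$ replaced by $\Phi(e_i)$
if $i<N$. Multiplying by the mean acceptance probability gives
$F/(\delta\bar p)$ on the set where $e_i$ is the first long edge. These $N$
sets partition $E_0^c$, so averaging over $i$ gives $F\ind_{E_0^c}/\beta$. The
trial uses at most $N$ exact steps and two coins. Finally, $n\ge8\Lambda C_*H$
implies
\[
 \beta=Cn^{5+5d/2}e^{-n/(4\Lambda)}T^{-d/2}\le Ce^{-n/(8\Lambda)}T^{-d/2}\le CZ.
 \qedhere
\]
\end{proof}

\subsection{The ensemble trial}

\begin{proof}[Proof of Lemma~\ref{lem:cell}]
The displacements of $e$ and $e^\circ$ differ by at most $\sqrt{h/n}$, and
their frozen covariances by at most $C\sqrt{h/n}$. Since $nh\le1$,
\eqref{eq:compare} with $\rho=3\sqrt n$ gives $1/L\le g(e)/g(e^\circ)\le L$ for
a class constant $L$. By \eqref{eq:sharp},
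$2\Psi\le3g\le\bar g\le3L^2g\le12L^2p$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:trial}]
\emph{Accepted density.} Attach independent randomness to every particle and
every edge of the labelled graph. Given all of it, the trial chooses $\gamma$
and passes step~3 with probability $\omega(\gamma)/(\overline S_\gamma+\beta)$.

Fix a labelled path $\gamma$, and let $z_\gamma$ be the skeleton formed by its
particles. All these particles are marked, and every edge of $\gamma$ has a
marked end because $N\ge2$. The value $\bar g(e)$ depends only on cells, so
$\overline S_\gamma$ is a function of the unmarked particles and of the
randomness on edges with no marked end. It is therefore independent of
$(z_\gamma,\omega(\gamma))$. Relabelling the particles within each cell shows
that $\overline S_\gamma$ has the same law as $\overline S_*$. Put
$\chi=\E[1/(\overline S_*+\beta)]$. For measurable $\varphi\ge0$ we obtain
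\[
 \sum_{\gamma\ne*}\E\frac{\omega(\gamma)\varphi(z_\gamma)}{\overline S_\gamma+\beta}
 =\chi\sum_{\gamma\ne*}\E[\omega(\gamma)\varphi(z_\gamma)]
 =\chi\int_{E_0}\varphi F.
\]
For the last equality, note that each connected sequence of cells carries
$N^{N-1}$ paths, each with $z_\gamma$ of density $\nu^{-(N-1)}$ on those cells.
These sequences cover $E_0$, and
$\E[\omega(\gamma)\mid z_\gamma]=(\nu/N)^{N-1}(F\ind_{E_0})(z_\gamma)$.

The symbol $*$ is chosen and passes step~3 with probability $\chi\beta$. By
Lemma~\ref{lem:long} it contributes $\chi F\ind_{E_0^c}$. The accepted density
is thus $\chi F$.

\emph{Success probability.} Put $J=(12L^2)^2$. A path through $j$ marked
particles has at most $2j$ replaced edges. By Lemma~\ref{lem:cell}, its mean
contribution to $\overline S_*$, given the positions, is at most
$J^j(\nu/N)^{N-1}F$. Each cell offers $N-1$ unmarked particles and one marked
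particle. Summing over labels and then over sequences of cells gives
\[
 \E\overline S_*\le\Big(\frac{N-1+J}{N}\Big)^{N-1}\int F\le e^JZ.
\]
By Jensen's inequality and Lemma~\ref{lem:long}, the success probability is
$\chi Z\ge Z/(e^JZ+\beta)\ge c$.

\emph{Work.} There are $N-1$ layers of $O((Nn)^d)$ cells. Each cell has
$O(n^d)$ neighbors, listed by their lattice offsets, and two neighboring cells
share at most $N^2$ edges. The graph thus has $O(N^3(Nn)^dn^d)=O(n^{15+7d})$
edges, each of which takes expected work $O(1)$ to weight. One backward pass
computes, for every vertex, the total weight of the paths from it to $y$. This
gives $S$, and a second such pass gives $\overline S_\gamma$. A path is drawn
from $x$ onward by choosing each edge in proportion to its weight times the
total stored at its far end. The cost of these operations is linear in the size
of the graph, and the long-edge trial adds $O(N)$.
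\end{proof}

\section{Proof of the minimax guarantees}\label{app:minimax}

\begin{proof}[Proof of Theorem~\ref{thm:minimax}]
Admissibility and the upper bounds are Theorems~\ref{thm:forward}
and~\ref{thm:bridge}. Writing the output costs at least $cm$. This gives the
lower bound in (ii), and in (i) when $T<1$. It remains to show that, for
$T\ge1$ and $t_m=T$, an admissible unconditional algorithm makes at least $cT$
queries in expectation for some coefficients. We follow
\citep[Appendix~D]{BJL}.

Let $\sigma$ be constant, equal to one value of a diffusion coefficient from
$\mathcal F_T$. Fix $\phi\in C_c^\infty((0,1))$ with integral $\mu>0$ and with
derivatives of orders $0,\dots,k$ bounded by $\Gamma$. Let $J=\lfloor T\rfloor$,
draw independent fair signs $\eta_0,\dots,\eta_{J-1}$, and take
\[
 b(t,z)=\Big(\sum_j\eta_j\phi(t-j),0,\dots,0\Big).
\]
These coefficients lie in $\mathcal F_T$. Let $Y$ be the first coordinate of
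the last output minus $x_1$. By exactness, given the signs, $Y$ is Gaussian
with mean $\mu\sum_j\eta_j$ and variance at most $\Lambda T$. Hence
$\E[Y\eta_j]=\mu$ and $\E Y^2\le(\mu^2+\Lambda)T$.

Let $I_j$ indicate that some query is made at a time in $(j,j+1)$. With the
algorithm's random draws held fixed, flipping $\eta_j$ has no effect on the run
until such a query is answered. The flip therefore preserves $Y(1-I_j)$. For
$i\ne j$ it also preserves the event that the $i$th and $j$th intervals are both
queried, the $i$th first. It follows that
\[
 \E[Y\eta_jI_j]=\mu,\qquad \E[\eta_iI_i\,\eta_jI_j]=0\quad(i\ne j).
\]
The Cauchy--Schwarz inequality now gives
\[
 \mu^2J^2=\Big(\E\Big[Y\sum_j\eta_jI_j\Big]\Big)^2
 \le(\mu^2+\Lambda)\,T\;\E\sum_jI_j.
\]
Since $J\ge T/2$, we have $\E\sum_jI_j\ge cT$. Some fixed choice of signs thus
requires at least $cT$ queries in expectation.
\end{proof}

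\end{document}
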